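\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\pf}{\mathrm{perf}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Fixed points and a Green correspondence]{Unipotent Fixed Points and a Green Correspondence for Algebraic Groups}
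\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The induction theorem of Arkhipov, Bezrukavnikov and Ginzburg, in the modular form proved by Hodge--Karuppuchamy--Scott and by Achar--Riche, recovers the principal block of a semisimple group from a Borel subgroup when the characteristic $p$ exceeds the Coxeter number. This paper proves a local-global theorem of the same kind for every $p>0$, every linear algebraic group $G$, and every connected unipotent subgroup $Q$. After perfection, derived induction from $N_G(Q)$ to $G$ is an equivalence between the categories generated by induction from finite-dimensional $Q$-modules. In particular, induction from a perfected Borel subgroup is fully faithful on the whole bounded derived category of finite-dimensional modules. The same method gives a fixed point theorem, resembling the Sullivan conjecture, in which no perfection is needed: if a connected unipotent group acts on a variety without fixed points, the cohomology complex of an equivariant sheaf has no nonzero morphism, of any degree, to a finite-dimensional module. We deduce a converse to the transfer theorem of Cline, Parshall, Scott and van der Kallen. For connected $G$, restriction of rational cohomology to a subgroup $H$ is injective for all modules exactly when $H$ contains a maximal connected unipotent subgroup, and bijective exactly when $H$ is parabolic.
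\end{abstract}

\subjclass[2020]{Primary 20G10, 20G05; Secondary 14L30, 18G80}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. All the rational cohomology of a connected algebraic group $G$ over $k$ can be computed on a Borel subgroup $B$. Indeed, the transfer theorem of \cite{CPSK} says that restriction $H^n(G,V)\to H^n(B,V)$ is always bijective. Induction has a companion property. Suppose $G$ is semisimple and $p$ exceeds the Coxeter number $h$. Let $D_{triv}(B)$ be the triangulated category generated by the characters $p\lambda$ of $B$, with $\lambda$ in the root lattice. Then
\begin{equation}\label{e:ABG}
\RInd_B^G:D_{triv}(B)\longrightarrow D^b\mathit{block}(G)
\end{equation}
is an equivalence onto the bounded derived category of the principal block. This ``induction theorem'' was found for quantum groups by Arkhipov, Bezrukavnikov and Ginzburg \cite{ABG}. The modular form is due to Hodge, Karuppuchamy and Scott \cite{HKS} and to Achar and Riche \cite{AR}.

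Both results look like local representation theory for a finite group, with the unipotent radical $U$ of $B$ as Sylow subgroup and $B$ as its normalizer. However, the usual finite group arguments rest on sums over cosets, which are not available here. The proofs of (\ref{e:ABG}), for their part, are tied to one subgroup, one block, and the bound $p>h$. Our aim is a general principle behind statements of this kind. It is the following theorem, in which modules are rational and $\Mod G$ is the category of all $G$-modules.

\begin{theorem}[Fixed Point Theorem]\label{T:fixed}
Let $G$ be a connected algebraic group, $U$ a maximal connected unipotent subgroup, and $X$ a separated $G$-scheme of finite type over $k$. The following are equivalent.
\begin{itemize}
\item[(a)] $U$ has a fixed point on $X$.
\item[(b)] The unit map $k\to\RG(X,\cO_X)$ has a left inverse in $D^b(\Mod G)$.
\item[(c)] The map $H^n(G,V)\to H^n_G(X,V\otimes\cO_X)$ is injective for all $n$ and all finite-dimensional $G$-modules $V$.
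\item[(d)] $\Ext^n_G(\RG(X,\cF),V)\neq0$ for some integer $n$, some equivariant quasi-coherent sheaf $\cF$ on $X$, and some finite-dimensional $G$-module $V$.
\end{itemize}
\end{theorem}

In particular, a connected unipotent group has a fixed point on $X$ as soon as one equivariant quasi-coherent sheaf has nonzero, finite-dimensional total cohomology. Thus, for such groups, completeness can be replaced in Borel's fixed point theorem by a condition on a single sheaf. This is false in characteristic $0$.

For homogeneous spaces we obtain a Sylow theorem and a converse to the transfer theorem.

\begin{theorem}\label{T:Sylow}
Let $H$ be a closed subgroup scheme of a connected algebraic group $G$.
\begin{itemize}
\item[(i)] Restriction $H^n(G,V)\to H^n(H,V)$ is injective for all $n$ and all finite-dimensional $V$ if and only if $H$ contains a maximal connected unipotent subgroup of $G$.
\item[(ii)] The following are equivalent: all these restriction maps are bijective; $H^\bullet(G/H,\cO)$ is finite-dimensional; $H$ contains a Borel subgroup of $G$.
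\end{itemize}
\end{theorem}

By \cite{CPS}, $\Ind_H^G$ is exact precisely when $G/H$ is affine. Part (ii) is a criterion at the other extreme: $\RInd_H^Gk$ is finite-dimensional precisely when $G/H$ is complete.

We turn to induction. The weights in (\ref{e:ABG}) are divisible by $p$, so it is natural to pass to a setting in which every weight is. This is provided by the perfection $G_\pf$, whose coordinate algebra is $\bigcup_r k[G]^{1/p^r}$. Its representations were studied by Coulembier and Williamson \cite{CW}. For semisimple $G$, its cohomology with finite-dimensional coefficients is the generic cohomology of \cite{CPSK}. We keep the symbol $\Ind_H^G$ for induction from $H_\pf$ to $G_\pf$.

If $Q$ is a connected unipotent subgroup of an algebraic group $H$, let
\[
D_Q(H)\subset D^b(\Mod H_\pf)
\]
be the smallest thick subcategory containing $\RInd_Q^HM$ for every finite-dimensional $Q_\pf$-module $M$.

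\begin{theorem}[Green Correspondence]\label{T:Green}
Let $Q$ be a connected unipotent subgroup of an algebraic group $G$.
\begin{itemize}
\item[(i)] For every subgroup $H$ of $G$ containing $N_G(Q)$, the functor
\[
\RInd_H^G:D_Q(H)\longrightarrow D_Q(G)
\]
is an equivalence of triangulated categories.
\item[(ii)] Let $Q'$ be another connected unipotent subgroup. Unless $Q$ is conjugate to a subgroup of $Q'$, every morphism from an object of $D_{Q'}(G)$ to an object of $D_Q(G)$ is zero.
\end{itemize}
\end{theorem}

By (ii), a nonzero object of $D_Q(G)$ determines $Q$ up to conjugacy, so $Q$ may be called its vertex. In Green's correspondence for finite groups \cite{G}, one has to discard modules induced from smaller subgroups. Nothing is discarded in (i). The case $Q=U$ gives an induction theorem with no restriction on the prime, the weights or the block. Write $\fmod$ for finite-dimensional modules.

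\begin{theorem}[Induction Theorem]\label{T:induct}
Let $G$ be connected and reductive, with Borel subgroup $B$. For every $p>0$, the functor
\[
\RInd_B^G:D^b(\fmod B_\pf)\longrightarrow D^b(\Mod G_\pf)
\]
is fully faithful, and its essential image contains $D^b(\fmod G_\pf)$.
\end{theorem}

Theorem \ref{T:fixed} is modeled on two results in topology: the localization theorem for elementary abelian $p$-groups \cite{Q}, and Miller's solution of the Sullivan conjecture \cite{M}. Neither is used in the proof. On the algebraic side, Donkin's work on the absence of projective modules \cite{D} is a forerunner of the vanishing in (d). Our basic lemma views $\Ga$-modules as modules for an infinite tensor product, as Hall, Neeman and Rydh do in proving that $B\Ga$ has no nonzero compact complexes \cite{HNR}. Equivariant sheaves are used to study fixed points of actions on projective varieties in \cite{H}, and of $\alpha_p$ and $\Z/p$ in \cite{BFRSW}. The idea of defining Sylow-like subgroups by a splitting condition such as (b) appears, for supergroups, in \cite{SS}.

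Here is the plan of the paper. Section \ref{s:back} fixes notation and sets up the formal properties of ``invisible'' complexes. Section \ref{s:proof} proves Theorems \ref{T:fixed}--\ref{T:induct}, treating algebraic groups and their perfections together for as long as possible. Its last subsection discusses the hypotheses and compares Theorem \ref{T:induct} with (\ref{e:ABG}). Appendix A contains a calculation needed for Theorem \ref{T:Sylow}(ii).

\section{Background}\label{s:back}

Our general reference for rational modules and induction is \cite{J}.

\subsection{Algebraic groups and their perfections}\label{ss:groups}
An algebraic group is a smooth affine group scheme of finite type over $k$. Subgroups, including normalizers, are closed and smooth unless they are called subgroup schemes. Varieties are reduced and separated, but may be reducible. The fixed point set $X^U$ carries its reduced structure. The maximal connected unipotent subgroups of a connected group are the unipotent radicals of its Borel subgroups.

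A connected unipotent group $U$ has a series of connected normal subgroups
\begin{equation}\label{e:series}
1=U_0\subset U_1\subset\cdots\subset U_d=U,
\end{equation}
where $U_i/U_{i-1}\cong\Ga$ is central in $U/U_{i-1}$. Torsors under $\Ga$ over affine varieties are trivial. Hence, if $K$ is a connected unipotent normal subgroup of an algebraic group $G$, the map of varieties $G\to G/K$ has a section.

For a reduced commutative $k$-algebra $R$, put $R_\pf=\bigcup_rR^{1/p^r}$. Thus $f^a\in R_\pf$ is defined for $f\in R$ and $0\le a\in\Z[1/p]$. This construction assigns to a variety $X$ a scheme $X_\pf$ with the same topological space. It commutes with products, so $G_\pf$ is an affine group scheme, and it acts on $X_\pf$ whenever $G$ acts on $X$. A finite-dimensional $G_\pf$-module is a module for one of the algebraic groups $\Spec k[G]^{1/p^r}$. In particular, if $U$ is unipotent then the only simple $U_\pf$-module is $k$, and if $B$ is connected and solvable then the simple $B_\pf$-modules are one-dimensional.

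\subsection{Derived categories}
Let $L$ be an algebraic group or the perfection of one. The category $\Mod L$ of $k[L]$-comodules is locally finite. Its injective objects are the direct summands of direct sums of copies of $k[L]$. Local finiteness identifies $D^b(\fmod L)$ with the full subcategory of $D^b(\Mod L)$ formed by the complexes with finite-dimensional cohomology; compare \cite[\S2.6]{HKS}. We write $\Ext^n_L(A,A')=\Hom(A,A'[n])$ for $n\in\Z$. A thick subcategory is a strictly full triangulated subcategory closed under direct summands.

\begin{lem}\label{l:limit}
Let $M$ be the direct limit of a sequence $M_0\to M_1\to\cdots$ of $L$-modules, and let $N$ be an $L$-module. Suppose that for all $n$ and $r$ there is an $m\ge r$ such that $\Ext^n_L(M_m,N)\to\Ext^n_L(M_r,N)$ is zero. Then $\Ext^\bullet_L(M,N)=0$.
\end{lem}

\begin{proof}
The telescope sequence $0\to\bigoplus M_r\to\bigoplus M_r\to M\to0$ gives exact sequences
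\[
0\to{\varprojlim}^1\Ext^{n-1}_L(M_r,N)\to\Ext^n_L(M,N)\to\varprojlim\Ext^n_L(M_r,N)\to0 .
\]
The hypothesis makes both outer terms zero.
\end{proof}

\subsection{Induction and cohomology}\label{ss:ind}
Let $L$ act on a quasi-compact separated scheme $X$. We write $\RG(X,-)$ for the right derived functor of global sections, from equivariant quasi-coherent sheaves to $L$-modules. Choose a finite affine open cover $\{X_i\}$. The action map $f:L\times\coprod X_i\to X$ is affine and faithfully flat, so every equivariant $\cF$ embeds in the equivariant sheaf $f_*f^*\cF$, which has no higher cohomology. It follows that $\RG(X,\cF)$ has the ordinary groups $H^i(X,\cF)$ as its cohomology. Consequently $\RG(X,\cF)$ is bounded uniformly in $\cF$, and its formation commutes with direct sums and with restriction to subgroups. Each $H^i(X,\cF)$ is an equivariant $\Gamma(X,\cO_X)$-module, and $H^i(X,-)$ commutes with direct limits. We put
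\[
H^n_L(X,\cF)=\Ext^n_L(k,\RG(X,\cF)).
\]

For a subgroup scheme $H$ of an algebraic group $G$, descent identifies $H$-modules $M$ with equivariant sheaves $\cL(M)$ on $G/H$, and
\begin{equation}\label{e:ind}
\RInd_H^GM=\RG(G/H,\cL(M)),\qquad
\Ext^n_G(A,\RInd_H^GM)\cong\Ext^n_H(A,M).
\end{equation}
If $H$ is smooth, the torsor $G\to G/H$ is \'etale locally trivial. Its perfection is then an $H_\pf$-torsor, so (\ref{e:ind}) also holds for the perfected groups.

Two cases will be needed. First, let $K$ be a connected unipotent normal subgroup of $G$. The section of $G\to G/K$ shows that $k[G]$ is a direct sum of copies of $k[K]$ as a $K$-module. So $\Ind_K^G$ is exact, and injective $G$-modules are injective over $K$. Second, let $B$ be a Borel subgroup of a connected group $G$. Kempf's theorem gives $\RG(G/B,\cO)=k$. Hence, for $A,N\in D^b(\Mod G)$,
\begin{equation}\label{e:transfer}
N\cong\RInd_B^GN,\qquad \Ext^n_G(A,N)\cong\Ext^n_B(A,N).
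\end{equation}
Both cases persist after perfection. For the second, note that $H^i(X_\pf,\cO)$ is the direct limit of $H^i(X,\cO)$ under the Frobenius map.

\subsection{Invisible complexes}

\begin{defn}
Let $L$ be a connected unipotent group or the perfection of one. An object $A$ of $D^b(\Mod L)$ is \textbf{invisible} (over $L$) if $\Ext^n_L(A,E)=0$ for all $n\in\Z$ and all trivial $L$-modules $E$, of any dimension.
\end{defn}

\begin{lem}\label{l:formal}
\begin{itemize}
\item[(a)] Invisible objects form a thick subcategory, closed under direct sums of uniformly bounded families.
\item[(b)] If $S$ is an invisible module and $M$ is any $L$-module, then $S\otimes M$ is invisible.
\item[(c)] An invisible object with finite-dimensional cohomology is zero.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is clear. For (b), let $M_0\subset M_1\subset\cdots$ be the socle series of $M$. It exhausts $M$, and its sections are trivial. So each $S\otimes M_r$ has a finite filtration by direct sums of copies of $S$, and Lemma \ref{l:limit} applies. For (c), suppose $A\ne0$ has finite-dimensional cohomology, with top group $H^n(A)$. This group has $k$ as a quotient, which gives a nonzero morphism $A\to k[-n]$.
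\end{proof}

\begin{lem}\label{l:change}
Let $K$ be a connected normal subgroup of a connected unipotent group $U$.
\begin{itemize}
\item[(a)] If $K$ is central, an invisible $U/K$-module is invisible over $U$.
\item[(b)] If $A\in D^b(\Mod U)$ is invisible over $K$, it is invisible over $U$.
\end{itemize}
The same statements hold for the perfections of these groups.
\end{lem}

\begin{proof}
The arguments are identical in the two cases. Let $E$ be a trivial module.

(a) Let $S$ be the given module. Since injectives restrict to injectives, there is a Hochschild--Serre spectral sequence
\[
\Ext^a_{U/K}(S,H^b(K,E))\Longrightarrow\Ext^{a+b}_U(S,E).
\]
An element of $U(k)$ acts on $H^b(K,E)$ through its conjugation action on $K$ and its action on $E$, both of which are trivial. As $U$ is reduced and its $k$-points are dense, $H^b(K,E)$ is a trivial module. So the left side vanishes.

(b) Resolve $E$ by $U/K$-modules $J^i=E_i\otimes k[U/K]$, $i\ge0$, with each $E_i$ trivial. As a $U$-module, $J^i=\RInd_K^UE_i$, so $\Ext^\bullet_U(A,J^i)=0$ by (\ref{e:ind}). Dimension shifting gives $\Ext^n_U(A,E)\cong\Ext^{n-i}_U(A,Z^i)$, where $Z^i=\ker(J^i\to J^{i+1})$. This is zero for large $i$, since $A$ is bounded.
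\end{proof}

\begin{lem}\label{l:G}
Let $G$ be connected, with maximal connected unipotent subgroup $U$. Suppose $A\in D^b(\Mod G)$ is invisible over $U$. Then $\Ext^\bullet_G(A,V\otimes E)=0$ whenever $V$ is a finite-dimensional $G$-module and $E$ is trivial.
\end{lem}

\begin{proof}
Let $B$ be the Borel subgroup containing $U$. By (\ref{e:transfer}) we may work over $B$, and then assume that $V$ is a character. In that case $V\otimes E$ is a direct summand of $\Ind_U^BE=k[B/U]\otimes E$. Now apply (\ref{e:ind}).
\end{proof}

\section{A Proof of the Main Theorems}\label{s:proof}

\subsection{Sketch of the Proof}
All four theorems come from one assertion: the part of the cohomology of a $U$-variety that lies away from the fixed points is invisible. We establish it in three steps.

\begin{itemize}
\item[STEP 1:] Show that certain infinite twisted tensor products of $\Ga$-modules are invisible. This is where the characteristic enters.
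\item[STEP 2:] For an algebra $R$ with a nontrivial $U$-action, map such a tensor product to a localization of $R$ using $p$-th powers, and to $R_\pf$ using $p$-th roots.
\item[STEP 3:] Pass from algebras to varieties by noetherian induction.
\end{itemize}

The theorems are then deduced in subsections \ref{ss:T1}--\ref{ss:T3}.

\subsection{Step 1 of the Proof}
Fix a power $q>1$ of $p$. Let either $L=\Ga=\Spec k[t]$ and $\mathbb I=\Z_{\ge0}$, or $L=(\Ga)_\pf$ and $\mathbb I=\Z$. For $j\in\mathbb I$, put
\[
C_j=\operatorname{span}_k\{t^{aq^j}: a=0,1,\dots,q-1\}\subset k[L].
\]
This is a subcoalgebra, since $t^{q^j}$ is primitive.

\begin{lem}\label{l:key}
Let $j_1,j_2,\dots$ be distinct elements of $\mathbb I$. For each $r\ge1$, let $W_r$ be a finite-dimensional $L$-module with matrix coefficients in $C_{j_r}$. Let $y_r\in W_r$ be a fixed vector on which every invariant linear form vanishes. Put $S_0=k$ and $S_r=W_1\otimes\cdots\otimes W_r$, and let $S$ be the direct limit of the $S_r$ along the maps $s\mapsto s\otimes y_{r+1}$. Then $S$ is invisible.
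\end{lem}

\begin{proof}
Fix $n,r\ge0$ and a trivial module $E$, and put $m=r+n+1$. By Lemma \ref{l:limit}, it is enough to show that $\Ext^n_L(S_m,E)\to\Ext^n_L(S_r,E)$ is zero.

The monomials $t^a$ form a basis of $k[L]$, and every exponent $a$ has a unique finite expansion in base $q$. Let $C'$ be the span of those $t^a$ whose digits in positions $j_1,\dots,j_m$ are zero. It is a subcoalgebra. Multiplication
\[
C_{j_1}\otimes\cdots\otimes C_{j_m}\otimes C'\longrightarrow k[L]
\]
is a bijective map of coalgebras. If $N_i$ is a finite-dimensional $C_{j_i}$-comodule for $1\le i\le m$, this map identifies the $L$-module $N_1\otimes\cdots\otimes N_m$ with the external product $N_1\boxtimes\cdots\boxtimes N_m\boxtimes k$. Take cofree resolutions of $k$ over each $C_{j_i}$, and of $E$ over $C'$. Their external product is a cofree resolution of $E$ over $k[L]$. The K\"unneth formula therefore gives
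\[
\Ext^\bullet_L(N_1\otimes\cdots\otimes N_m,E)\cong
\Bigl(\bigotimes_{i=1}^m\Ext^\bullet_{C_{j_i}}(N_i,k)\Bigr)\otimes\Ext^\bullet_{C'}(k,E),
\]
naturally in the $N_i$.

The map $S_r\to S_m$ is the tensor product of $r$ identity maps and the $n+1$ maps $y_i:k\to W_i$, $r<i\le m$. By hypothesis, each of the latter induces zero on $\Ext^0(-,k)$. In any summand of total degree $n$ on the right side, at least one of these $n+1$ factors has degree $0$. So the induced map on $\Ext^n$ is zero.
\end{proof}

We write $\mathbf 1\in S$ for the image of $1\in S_0$. It is a fixed vector.

\subsection{Step 2 of the Proof}
For $r\ge0$, put $\epsilon_r=p^{-r}-p^{-r-1}$.

\begin{prop}\label{p:y}
Let a connected unipotent group $U$ act rationally and nontrivially on a reduced commutative $k$-algebra $R$. There is a nonzero invariant $y\in R^U$ with the following properties.
\begin{itemize}
\item[(i)] Every $U$-invariant linear form on $R$ vanishes on $y$.
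\item[(ii)] Every $U$-equivariant $R[1/y]$-module is invisible over $U$.
\item[(iii)] For every $U_\pf$-equivariant $R_\pf$-module $M$, the direct limit of
\[
M\xrightarrow{\;y^{\epsilon_0}\;}M\xrightarrow{\;y^{\epsilon_1}\;}M\xrightarrow{\;y^{\epsilon_2}\;}\cdots
\]
is invisible over $U_\pf$.
\end{itemize}
\end{prop}

\begin{proof}
Let $K=U_i$ be the first term of (\ref{e:series}) that acts nontrivially on $R$. It acts through $K/U_{i-1}\cong\Ga$. The span of the elements $gf-f$, with $g\in K(k)$ and $f\in R$, is nonzero. It is a $U$-submodule because $K$ is normal, so it contains a nonzero $U$-invariant
\[
y=\sum_a(g_af_a-f_a).
\]
This $y$ satisfies (i). Let $W\subset R$ be the $K$-submodule generated by the finitely many $f_a$. Then $W$ is finite-dimensional, it contains $y$, and every $K$-invariant linear form on $W$ vanishes on $y$.

Choose $q$ larger than the degrees of all matrix coefficients of the $\Ga$-module $W$. For $j\in\Z$, put
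\[
W^{[j]}=\{w^{q^j}:w\in W\}\subset R_\pf .
\]
This is a submodule with matrix coefficients in $C_j$, and it lies in $R$ if $j\ge0$. The bijection $w\mapsto w^{q^j}$ is semilinear and commutes with $K(k)$. So every invariant linear form on $W^{[j]}$ vanishes on $y^{q^j}$. Thus Lemma \ref{l:key} applies to
\[
W_r=W^{[j_r]},\qquad y_r=y^{q^{j_r}},
\]
for any distinct $j_1,j_2,\dots$ in $\mathbb I$. The map $K\to K/U_{i-1}$ is a composite of central extensions, by (\ref{e:series}). Hence, by Lemma \ref{l:change}(a), the resulting module $S$ is invisible over $K$ when $L=\Ga$, and over $K_\pf$ when $L=(\Ga)_\pf$.

(ii) Take $L=\Ga$ and $j_r=r$. The maps
\[
S_r\to R[1/y],\qquad w_1\otimes\cdots\otimes w_r\mapsto\frac{w_1}{y_1}\cdots\frac{w_r}{y_r}
\]
are $K$-equivariant and compatible. They define $\phi:S\to R[1/y]$ with $\phi(\mathbf 1)=1$. For an equivariant module $M$, consider the $K$-module maps
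\begin{equation}\label{e:factor}
M\longrightarrow S\otimes M\longrightarrow M,\qquad
v\mapsto\mathbf 1\otimes v,\quad s\otimes v\mapsto\phi(s)v .
\end{equation}
Their composite is the identity, and $S\otimes M$ is invisible over $K$ by Lemma \ref{l:formal}(b). So $M$ is invisible over $K$, and then over $U$ by Lemma \ref{l:change}(b).

(iii) Take $L=(\Ga)_\pf$. Given $0<\epsilon\in\Z[1/p]$, choose an integer $c$ with $\sum_{r\ge1}q^{-c-r}<\epsilon$, and take $j_r=-c-r$. The maps
\[
S_r\to R_\pf,\qquad w_1\otimes\cdots\otimes w_r\mapsto
w_1\cdots w_r\;y^{\,\epsilon-q^{j_1}-\cdots-q^{j_r}}
\]
are $K_\pf$-equivariant and compatible. They define $\phi:S\to R_\pf$ with $\phi(\mathbf 1)=y^\epsilon$. Now (\ref{e:factor}) factors multiplication by $y^\epsilon$ on $M$ through an invisible $K_\pf$-module. So $y^\epsilon$ induces zero on $\Ext^\bullet_{K_\pf}(M,E)$ for every trivial $E$. This holds for all $\epsilon$, in particular for each $\epsilon_r$. By Lemma \ref{l:limit}, the direct limit is invisible over $K_\pf$. By Lemma \ref{l:change}(b), it is invisible over $U_\pf$.
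\end{proof}

\subsection{Step 3 of the Proof}
In this subsection $U$ is any connected unipotent group.

\begin{prop}\label{p:free}
Let $U$ act without fixed points on a separated scheme $X$ of finite type. Then $\RG(X,\cF)$ is invisible for every equivariant quasi-coherent sheaf $\cF$.
\end{prop}

\begin{proof}
We use noetherian induction on the $U$-stable closed subvarieties $Y$ of $X$, proving the assertion for all $\cF$ supported on $Y$. We may assume $Y\neq\emptyset$.

Let $\cF_r\subset\cF$ be the subsheaf annihilated by the $r$-th power of the ideal of $Y$. These subsheaves are equivariant and exhaust $\cF$, and $\cF_{r+1}/\cF_r$ is an $\cO_Y$-module. By the exact sequence $0\to\bigoplus\cF_r\to\bigoplus\cF_r\to\cF\to0$ and Lemma \ref{l:formal}(a), we may assume that $\cF$ is an $\cO_Y$-module.

The variety $Y$ has a nonempty $U$-stable affine open subset. Indeed, by Sumihiro's theorem \cite{S}, its smooth locus contains a nonempty stable open subset $Y_0$ that embeds equivariantly in the projective space of a $U$-module. In the homogeneous coordinate ring of the closure $\overline{Y_0}$, the ideal of $\overline{Y_0}\setminus Y_0$ contains a nonzero homogeneous invariant of positive degree. The locus where it does not vanish is the required subset. Call it $\Spec R$.

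There are no fixed points, so $U$ acts nontrivially on $R$. Take $y$ as in Proposition \ref{p:y}. Then $Y_1=\Spec R[1/y]$ is nonempty and stable, and the inclusion $\iota:Y_1\to Y$ is affine. So
\[
\RG(Y,\iota_*\iota^*\cF)=\Gamma(Y_1,\cF),
\]
which is invisible by Proposition \ref{p:y}(ii). The kernel and cokernel of $\cF\to\iota_*\iota^*\cF$ are supported on $Y\setminus Y_1$, so their cohomology complexes are invisible by induction. The proposition follows from Lemma \ref{l:formal}(a).
\end{proof}

After perfection one can do better, and restrict to the fixed point set itself.

\begin{prop}\label{p:perf}
Let $X$ be a quasi-affine $U$-variety, and let $Y$ be a stable closed subvariety containing $X^U$. For every flat $U_\pf$-equivariant quasi-coherent sheaf $\cF$ on $X_\pf$, the restriction map
\[
\RG(X_\pf,\cF)\longrightarrow\RG(Y_\pf,\cF|_{Y_\pf})
\]
has an invisible cone.
\end{prop}

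\begin{proof}
A morphism has an invisible cone exactly when it induces isomorphisms on all the groups $\Ext^n(-,E)$ with $E$ trivial. Such morphisms satisfy two-out-of-three. Since $Y^U=X^U$, it is enough to treat $Y=X^U$. We use noetherian induction on $X$, and may assume $X\neq X^U$.

Global functions separate the points of $X$, so $U$ acts nontrivially on $R=\Gamma(X,\cO_X)$. Take $y$ as in Proposition \ref{p:y}, and let $X'$ be its zero set. Evaluation at a fixed point is an invariant linear form, so $X^U\subset X'\subsetneq X$. By induction, it remains to show that restriction from $X_\pf$ to $X'_\pf$ has an invisible cone. As $\cF$ is flat, this cone is $\RG(X_\pf,\cI\otimes\cF)[1]$, where $\cI$ is the ideal of $X'_\pf$ in $\cO=\cO_{X_\pf}$.

We describe $\cI$ by a standard device for perfect rings; compare \cite[\S3]{BhS}. The ideal $\bigcup_ry^{1/p^r}\cO$ is closed under taking $p$-th roots. It is therefore radical, and equals $\cI$. Multiplication by $y^{1/p^r}$ on the $r$-th term defines a surjection
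\[
\varinjlim\bigl(\cO\xrightarrow{\;y^{\epsilon_0}\;}\cO\xrightarrow{\;y^{\epsilon_1}\;}\cdots\bigr)\longrightarrow\cI .
\]
It is also injective: if $y^{1/p^r}f=0$, then $y^{\epsilon_r}f$ is nilpotent, hence zero. Consequently $H^i(X_\pf,\cI\otimes\cF)$ is the direct limit in Proposition \ref{p:y}(iii) for $M=H^i(X_\pf,\cF)$. So the cone is a bounded complex with invisible cohomology modules, and is itself invisible.
\end{proof}

\begin{rem}
Proposition \ref{p:perf} also holds when $X$ is a stable locally closed subvariety of the projective space of a $U$-module. Indeed, the punctured affine cone over $X$ is quasi-affine. Its fixed point set is the preimage of $X^U$, because $U$ has no nontrivial characters. The restriction map for $X$ is the degree zero summand of the one for the cone.
\end{rem}

\subsection{Proof of Theorem \ref{T:fixed}}\label{ss:T1}
Put $A=\RG(X,\cO_X)$, and let $B$ be the Borel subgroup containing $U$.

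Assume (a). Evaluation at a fixed point gives a left inverse $A\to k$ of the unit map in $D^b(\Mod U)$. By (\ref{e:ind}), it corresponds to a $B$-morphism $A\to k[B/U]$ whose composite with the unit map is the inclusion of the constants. Projection onto the zero weight space gives a left inverse over $B$, and (\ref{e:transfer}) gives one over $G$. So (a) implies (b). Clearly (b) implies (c) and (d). By Proposition \ref{p:free} and Lemma \ref{l:G}, (d) implies (a).

It remains to show that (c) fails when $X^U=\emptyset$. This is obvious if $X=\emptyset$, so we may assume $U\ne1$. By Proposition \ref{p:free}, both $A$ and $k[G]=\RG(G,\cO_G)$ are invisible over $U$. Hence so is every injective $G$-module.

Complete the unit map to a distinguished triangle $F\to k\to A\to F[1]$. The cohomology of $F$ has countable dimension, as does $k[G]$. So $F$ is represented by a bounded below complex $J$ of injective modules of countable dimension. Choose $n\geq 1$ beyond the last cohomology group of $F$, and put $Z=\ker(J^n\to J^{n+1})$. The inclusion $Z[-n]\to\tau_{\le n}J\cong F$ has as its cone a bounded complex of injective modules. Let $\psi\in\Ext^n_G(Z,k)$ be the composite
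\[
Z[-n]\longrightarrow F\longrightarrow k .
\]
By construction, $\psi$ maps to zero in $\Ext^n_G(Z,A)$. Both arrows have invisible cones over $U$. So, by Lemma \ref{l:G}, composition with $\psi$ is an isomorphism
\[
E=\Hom_G(k,E)\overset{\sim}{\longrightarrow}\Ext^n_G(Z,E)
\]
for every trivial module $E$. In particular $\psi\ne0$, and a class in $\Ext^n_G(Z,\bigoplus_{r\ge0}k)$ has only finitely many nonzero components.

Write $Z$ as an increasing union of finite-dimensional submodules $Z_r$. We claim that $\psi|_{Z_r}\ne0$ for some $r$. Suppose not, and let $k\to I^\bullet$ be an injective resolution. A map $Z_r\to I^{n-1}$ extends to $Z$. So, for each $r$, the class $\psi$ is represented by a cocycle $\psi_r:Z\to I^n$ vanishing on $Z_r$. Together, the $\psi_r$ form a cocycle $Z\to\bigoplus_rI^n$. Its class in $\Ext^n_G(Z,\bigoplus_rk)$ has every component equal to $\psi$, a contradiction.

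Choose such an $r$ and put $V=Z_r^*$. Then $\psi|_{Z_r}$ is a nonzero element of $H^n(G,V)$, and its image in $\Ext^n_G(Z_r,A)=H^n_G(X,V\otimes\cO_X)$ is zero. This proves Theorem \ref{T:fixed}. \qed

\medskip
The form of Borel's theorem stated after Theorem \ref{T:fixed} follows from Proposition \ref{p:free} and Lemma \ref{l:formal}(c). We record three further consequences.

\begin{cor}\label{c:more}
Keep the notation of Theorem \ref{T:fixed}, and let $B\supset U$ be a Borel subgroup.
\begin{itemize}
\item[(i)] For all equivariant quasi-coherent $\cF$ and finite-dimensional $V$,
\[
\Ext^n_G(\RG(X,\cF),V)\cong\Ext^n_B(\RG_{X^U}(X,\cF),V).
\]
\item[(ii)] If $G$ is semisimple and $X$ is affine, the conditions of Theorem \ref{T:fixed} hold if and only if $G$ has a fixed point on $X$.
\item[(iii)] Let $H$ and $K$ be connected semisimple subgroups of $G$. If there is a nonzero $G$-module map $k[G/H]\to k[G/K]$, then $K$ is conjugate to a subgroup of $H$. In particular, the $G$-module $k[G/H]$ determines $H$ up to conjugacy among such subgroups.
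\end{itemize}
\end{cor}

\begin{proof}
(i) The cone of $\RG_{X^U}(X,\cF)\to\RG(X,\cF)$ is $\RG(X\setminus X^U,\cF)$. Apply Proposition \ref{p:free}, Lemma \ref{l:G} for the group $B$, and (\ref{e:transfer}).

(ii) Embed $X$ as a closed subscheme of a $G$-module $V$, let $T\subset B$ be a maximal torus, and let $x\in X^U$. The weights of $V^U$ lie in one closed Weyl chamber. As $G$ is semisimple, some cocharacter $\gamma$ of $T$ is positive on all the nonzero ones. Then $\lim_{s\to0}\gamma(s)x$ is the weight zero component of $x$. It lies in $X$ and is fixed by $B$, hence by $G$.

(iii) By reciprocity, $\Hom_K(k[G/H],k)\ne0$. The variety $G/H$ is affine, since $H$ is reductive. So (ii) gives a $K$-fixed point on $G/H$.
\end{proof}

In characteristic $0$, the isomorphism class of $k[G/H]$ is the dimension datum of $H$. Larsen and Pink showed that it need not determine a semisimple subgroup up to conjugacy \cite{LP}.

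\subsection{Proof of Theorem \ref{T:Sylow}}
Take $X=G/H$. By (\ref{e:ind}) and the tensor identity, $H^n_G(X,V\otimes\cO_X)=H^n(H,V)$, and the map in Theorem \ref{T:fixed}(c) is restriction. The smooth group $U$ has a fixed point on $X$ exactly when a conjugate of $U$ lies in $H$. This proves (i).

For (ii), suppose the restriction maps are bijective. Cohomology commutes with direct limits, so they are bijective for $V=k[G]$ as well. Then $H^\bullet(X,\cO)=H^\bullet(H,k[G])=H^\bullet(G,k[G])=k$.

Next, suppose $H^\bullet(X,\cO)$ is finite-dimensional. It is nonzero, so $X^U\ne\emptyset$ by Proposition \ref{p:free} and Lemma \ref{l:formal}(c). Thus $H$ contains a conjugate of $U$. By Lemma \ref{l:horo}(b), it contains a Borel subgroup.

Finally, if $H$ contains a Borel subgroup, then $\RG(X,\cO)=k$ by Lemma \ref{l:horo}(a). So the restriction maps are bijective. \qed

\subsection{Proof of Theorems \ref{T:Green} and \ref{T:induct}}\label{ss:T3}
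In this subsection, all modules, $\Ext$ groups and induction functors refer to the perfected groups. Put
\[
A_H=\RInd_Q^Hk=\RG((H/Q)_\pf,\cO),\qquad
A_G=\RInd_Q^Gk=\RG((G/Q)_\pf,\cO).
\]
A finite-dimensional $Q_\pf$-module is an iterated extension of copies of $k$. So $A_H$ generates $D_Q(H)$ as a thick subcategory, and $A_G$ generates $D_Q(G)$. By transitivity of induction, $\RInd_H^GA_H=A_G$.

By Chevalley's theorem, $Q$ is the stabilizer of a line in a $G$-module. Since $Q$ has no nontrivial characters, it is also the stabilizer of a vector. Thus $G/Q$ is quasi-affine. A coset $gQ$ is fixed by $Q$ if and only if $g^{-1}Qg\subset Q$, and this forces equality. Therefore
\[
(G/Q)^Q=N_G(Q)/Q\subset H/Q .
\]
Let $\varepsilon:A_G\to A_H$ be the counit of the adjunction between restriction and $\RInd_H^G$. If $k\to J$ is an injective resolution over $Q_\pf$, then $\varepsilon$ is the map $\Ind_Q^GJ\to\Ind_Q^HJ$ that restricts functions from $G_\pf$ to $H_\pf$. In other words, it is the restriction map in Proposition \ref{p:perf} for the group $Q$, with $X=G/Q$, $Y=H/Q$ and $\cF=\cO$. So its cone is invisible over $Q_\pf$.

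By adjunction, the map $\Ext^n_H(A_H,A_H)\to\Ext^n_G(A_G,A_G)$ induced by $\RInd_H^G$ is identified with
\[
\varepsilon^*:\Ext^n_H(A_H,A_H)\to\Ext^n_H(A_G,A_H).
\]
By (\ref{e:ind}), this is in turn identified with
\[
\varepsilon^*:\Ext^n_Q(A_H,k)\to\Ext^n_Q(A_G,k),
\]
which is bijective for all $n$. Since $A_H$ generates $D_Q(H)$, the five lemma shows that $\RInd_H^G$ is fully faithful on $D_Q(H)$.

The bounded derived category of an abelian category is idempotent complete \cite{BaS}, and hence so is $D_Q(H)$. Its essential image is therefore a thick subcategory of $D_Q(G)$. The image contains $A_G$, so it is all of $D_Q(G)$. This proves Theorem \ref{T:Green}(i).

In Theorem \ref{T:Green}(ii), the group $Q$ has no fixed point on $G/Q'$. By Proposition \ref{p:perf} with $Y=\emptyset$,
\[
\Ext^\bullet_G(\RInd_{Q'}^Gk,\RInd_Q^Gk)=\Ext^\bullet_Q(\RG((G/Q')_\pf,\cO),k)=0 .
\]
The two induced objects generate $D_{Q'}(G)$ and $D_Q(G)$, so (ii) follows.

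For Theorem \ref{T:induct}, take $Q=U$ and $H=B=N_G(U)$. Then $A_H=k[B/U]_\pf$ is the direct sum of all the characters of $B_\pf$. Hence $D_U(B)$ contains $D^b(\fmod B_\pf)$, and full faithfulness follows from Theorem \ref{T:Green}(i). The assertion about the image is (\ref{e:transfer}). \qed

\medskip
To make Theorem \ref{T:induct} explicit, let $\mathbb X$ be the weight lattice and take the roots of $B$ to be negative. The characters of $B_\pf$ form the group $\mathbb X[1/p]$. For dominant $\lambda\in\mathbb X[1/p]$, Kempf's theorem shows that $\RInd_B^G\lambda$ is a module in degree $0$, which we call $\nabla_\infty(\lambda)$. It is the union, over large $r$, of the spaces of $p^r$-th roots of the usual induced modules $H^0(G/B,\cL(p^r\lambda))$.

\begin{cor}
For every $p$ and all dominant $\lambda,\mu\in\mathbb X[1/p]$,
\[
\Ext^n_{G_\pf}(\nabla_\infty(\lambda),\nabla_\infty(\mu))\cong\varinjlim_rH^n(B,p^r(\mu-\lambda)).
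\]
Here the right side is the ordinary rational cohomology of $B$, and the limit is taken along the Frobenius maps.
\end{cor}

\begin{proof}
By Theorem \ref{T:induct}, the left side is $H^n(B_\pf,\mu-\lambda)$. The Hochschild complex computing it is the union of the Hochschild complexes of the groups $\Spec k[B]^{1/p^r}$.
\end{proof}

\subsection{Summary, and comparison with the approach in \cite{ABG} and \cite{HKS}}
The proof of (\ref{e:ABG}) in \cite{HKS} follows \cite{ABG} in comparing dimensions of $\Ext$ groups by means of wall-crossing functors. It then uses parity in the cohomology of the first Frobenius kernel of $B$. Both ingredients need $p$ to be large. The argument above makes no use of linkage or of the affine Weyl group. For Theorem \ref{T:induct}, the one geometric input to full faithfulness is that $U$ fixes a single point of $G/B$.

The price is perfection, and it cannot be dropped from Theorems \ref{T:Green} and \ref{T:induct}. For the ordinary group $SL_2$, the functor $\RInd_B^G$ kills the character $-\rho$. Theorem \ref{T:induct} therefore complements (\ref{e:ABG}): we do not claim that it implies (\ref{e:ABG}), or that it describes the principal block of $G$ itself when $p\le h$. Theorems \ref{T:fixed} and \ref{T:Sylow} concern ordinary algebraic groups.

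Positive characteristic and connectedness are both needed in Theorem \ref{T:fixed}. In characteristic $0$, the trivial module is a direct summand of $k[SL_2]$. Also in characteristic $0$, the universal vector extension of an elliptic curve carries a free action of $\Ga$, although its structure sheaf has one-dimensional total cohomology; see \cite{Br}. In characteristic $p$, the group $\Z/p$ acts freely on a finite set. In each of these examples, the infinite supply of independent Frobenius twists used in Lemma \ref{l:key} is missing.

\section{Appendix A}

This appendix treats subgroup schemes that contain a maximal connected unipotent subgroup. For reduced subgroups, the first paragraph of the proof is the familiar description of horospherical subgroups.

\begin{lem}\label{l:horo}
Let $H$ be a closed subgroup scheme of a connected algebraic group $G$, and suppose $H$ contains a maximal connected unipotent subgroup $U$ of $G$.
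\begin{itemize}
\item[(a)] If $H$ contains a Borel subgroup, then $\RG(G/H,\cO)=k$.
\item[(b)] Otherwise, $H^\bullet(G/H,\cO)$ is infinite-dimensional.
\end{itemize}
\end{lem}

\begin{proof}
Put $H'=H_{\mathrm{red}}$, $X=G/H$ and $X'=G/H'$. The map $X'\to X$ is a finite, purely inseparable homeomorphism of smooth varieties. The group $H'$ contains the unipotent radical of $G$, so in describing $X'$ we may assume $G$ is reductive. Let $B=TU$ be the Borel subgroup containing $U$, and put $N=N_G(T)$. By the Bruhat decomposition, $H'=U(H'\cap N)U$ on $k$-points. Let $D\subset H'$ be the closed connected subgroup generated by the groups $nUn^{-1}$, with $n\in H'\cap N$. It is normalized by $T$, so $P=TD$ is a parabolic subgroup. Each $n\in H'\cap N$ normalizes $P$, and hence lies in $P$. Thus $D\subset H'\subset P$. Since $P/D$ is a torus, $H'$ is normal in $P$ and $T'=P/H'$ is a torus.

(a) In this case $X'=G/P$. So $X$ is smooth and projective, and a regular cocharacter has finitely many fixed points on it. By the Bia{\l}ynicki-Birula decomposition \cite{BB}, $X$ has an open subset isomorphic to an affine space. The groups $H^i(-,\cO)$ are birational invariants of smooth projective varieties over a perfect field, by a theorem of Chatzistamatiou and R\"ulling \cite{CR}. Hence $\RG(X,\cO)=k$.

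(b) In this case $T'\ne1$. Since $X'\to G/P$ is a $T'$-torsor,
\[
H^\bullet(X',\cO)=\bigoplus_{\chi}H^\bullet(G/P,\cL(\chi)),
\]
where $\chi$ runs over the characters of $T'$. Fix $\chi\ne0$. The Euler characteristic of $\cL(m\chi)$ is a polynomial in $m$ with value $1$ at $m=0$, so it is nonzero for infinitely many $m$. Thus $H^\bullet(X',\cO)$ is infinite-dimensional.

The variety $G/P$ is Frobenius split \cite{MR}. So each Frobenius map $H^i(G/P,\cL(\chi))\to H^i(G/P,\cL(p\chi))$ is injective, and Frobenius acts injectively on $H^\bullet(X',\cO)$. Identify the topological spaces of $X$ and $X'$. Since $X$ is normal and $X'\to X$ is finite and purely inseparable, there is an $e$ such that the $p^e$-th power map on $\cO_{X'}$ takes values in $\cO_X$. Hence an injective semilinear endomorphism of $H^\bullet(X',\cO)$ factors through $H^\bullet(X,\cO)$. The latter space is therefore infinite-dimensional.
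\end{proof}

\end{document}
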